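# Extreme Events: Optimal Mechanisms and the Limits of Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The study of extreme events leads to two optimization problems. One asks for the state from which an observable grows fastest, and the other for the indicator with the smallest failure rate. For the Kolmogorov flow, we find all global maximizers of the instantaneous growth problem at every Reynolds number, and show that they also govern the finite-time problem over short windows. We then determine the optimal failure rate of a chaotic system observed with small noise ε. For physical measures that are smooth along their fast unstable manifolds, it converges to a step function of the lead time. Its jumps can occur only at the times log(1/ε)/λ_j, where λ_j are the positive Lyapunov exponents, and we identify the height of every step. The lower bound holds for every ergodic measure and every indicator, including indicators with infinite memory. We also resolve the shape of the first jump.*

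## 1 Introduction

Bursts of turbulent dissipation, rogue waves and heat waves are brief departures of a chaotic system from its usual behavior. One would like to know which states trigger them and how far ahead they can be announced. Farazmand and Sapsis [1,2] turned each question into an optimization problem. Both problems have since been studied mainly by numerical search. Below, we describe what is known about each and what this article adds.

(i) **Mechanisms.** The variational method of Refs. [1,2] maximizes the growth of an observable over a set of plausible states. For the Kolmogorov flow, Newton iterations on the instantaneous problem produced a state dominated by one Fourier triad. It was taken to be the global maximizer because no other nontrivial solution was found [2]. Later work treated channel flow [3] and identified mechanisms from sensitivity data [4]. Fantuzzi and Goluskin [5] obtained global upper bounds from auxiliary functions, and proved them sharp for ordinary differential equations on compact domains over finite times.

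Theorem 1 solves the Kolmogorov problem for the full Navier–Stokes equation, for all Reynolds numbers and all forcing wavenumbers $k_f\ge2$. It also shows that every nearly optimal state is close to the triad state. This extends the conclusion to short finite times, uniformly in the Reynolds number.

(ii) **Prediction.** Ref. [1] poses the minimization of the failure rate over all indicators and leaves it open. Indicators have since been optimized within parametric families [6] and built from tangent dynamics [7,8]. Yuan and Lozano-Durán [9] derived the minimum probability of error and information-theoretic bounds on it. These quantities must be estimated anew for each sensor and lead time. Simulations show that the horizon varies widely from one event to another [10,11].

The estimate $\log(1/\epsilon)/\lambda_1$ for the horizon is classical, as is the observation that slow variables can outlast it [12]. Wang [13] obtains horizons $\log(1/\epsilon)/\lambda_j$ for the separate channels of a learned model. A sharp cutoff is known for geodesic paths on hyperbolic manifolds [14]. To our knowledge, the best achievable skill for a given event in a general chaotic system has not been determined.

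Theorem 2, our main result, determines it in the limit of small noise. What remains predictable is the average of the event along those unstable manifolds that have already amplified the noise to order one. Theorem 3 describes the first transition event by event. Neither theorem assumes uniform hyperbolicity, a mixing rate or a finite-dimensional state space.

Section 2 fixes the notation. Section 3 treats the variational problem, and section 4 the prediction problem. Section 5 summarizes the results and their limitations.

## 2 Setup and notation

Consider an evolution equation $\partial_tu=N(u)$ on a separable real Hilbert space $(\mathcal U,\|\cdot\|)$, with solution map $S^t$. We take the interval between measurements as the unit of time and write $S=S^1$. Section 4 uses two assumptions.

**(A1)** $S$ maps a compact set $\mathcal A$ bijectively onto itself and is $C^2$ near $\mathcal A$. The derivative $DS(u)$ is compact and injective for $u\in\mathcal A$. The Borel probability measure $\mu$ on $\mathcal A$ is invariant and ergodic under $S$, and has a positive Lyapunov exponent.

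**(A2)** The sensor $H:\mathcal A\to\mathbb R^d$ is Lipschitz. For some $C$ and $\theta\in(0,1)$, and all $u,v\in\mathcal A$,
$$\|u-v\|\le C\sum_{k\ge0}\theta^k\,|H(S^{-k}u)-H(S^{-k}v)|.$$

Assumption (A2) says that exact measurements would determine the state. Section 4.6 verifies it for the Kolmogorov flow with finitely many measured modes.

**Definition 1 (Extreme Events).** For a continuous observable $f:\mathcal A\to\mathbb R$, a threshold $f_e$ and a window $\tau_e\ge0$, the extreme event set is
$$E=\Big\{u\in\mathcal A:\max_{0\le\tau\le\tau_e}f(S^\tau u)>f_e\Big\}.$$

An extreme event thus occurs during $[t,t+\tau_e]$ exactly when $S^tu\in E$. We assume that $p=\mu(E)$ lies in $(0,1)$, and take the lead time $t$ to be an integer.

The present state $u$ is drawn from $\mu$. The forecaster knows the entire past record
$$Y=\big(H(S^{-k}u)+\epsilon\,\xi_k\big)_{k\ge0},$$
where the $\xi_k$ are standard Gaussian vectors, independent of each other and of $u$. An indicator is any measurable function $g(Y)$, and it raises the alarm $A=\{g(Y)>g_e\}$.

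**Definition 2 (Optimal Failure Rate).** The failure rate of an alarm is, as in Ref. [1],
$$\mathcal L(A)=\mathbb P(S^tu\in E\mid A^c)+\mathbb P(S^tu\notin E\mid A).$$
For $q\in(0,1)$, let $\mathcal L_q(\epsilon,t)$ be its infimum over all alarms with $\mathbb P(A)=q$.

A perfect alarm has $\mathcal L=0$, and an uninformative one has $\mathcal L=1$. The alarm rate $q$ has to be prescribed. Otherwise an alarm that fires only on a few certain occasions scores about $p$, which is small although nearly every event is missed. The natural choice is $q=p$.

## 3 Variational method for the Kolmogorov flow

### 3.1 The variational problem

Consider zero-mean solutions on the torus $[0,2\pi]^2$ of
$$\partial_tu=-u\cdot\nabla u-\nabla\Pi+\nu\Delta u+F,\qquad\nabla\cdot u=0,\qquad F=\sin(nx_2)e_1,$$
where $\Pi$ is the pressure, $n=k_f\ge2$ is an integer and $Re=1/\nu$. Inner products are spatial averages. The energy input is $I(u)=\langle u,F\rangle$, and the dissipation is $\nu Z(u)$ with $Z(u)=\|\nabla u\|^2$. Integration by parts gives
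$$\dot I=J(u):=\tfrac12-\nu n^2I(u)+Q(u),\qquad Q(u)=n\langle u_1u_2,\cos nx_2\rangle.$$

We call $u$ admissible if $Z(u)\le R^2$, for a given $R>0$. The instantaneous problem of Ref. [2] maximizes $J$ at fixed $Z$. The finite-time problem of Ref. [1] maximizes
$$\mathcal G_\tau(u)=I(S^\tau u)-I(u).$$
The maximizers of $J$ found below satisfy $Z=R^2$, so adding a lower bound on $Z$ changes none of the conclusions.

Write
$$u=\sum_{k\ne0}\frac{b(k)}{|k|^2}\begin{pmatrix}k_2\\-k_1\end{pmatrix}e^{ik\cdot x},$$
so that $Z=\sum|b(k)|^2$. In the notation of Ref. [1], $b(k)=|k|a(k)$.

**Lemma 1.** *The maximum $\Lambda$ of $Q/Z$ satisfies*
$$\frac{\sqrt2\,n^2}{4(1+n^2)}\le\Lambda\le\frac{\sqrt{2(n^4+1)}}{4(1+n^2)}.\tag{1}$$
*The maximizer $v_*$ with $Z(v_*)=1$ is unique up to translation in $x_1$. It contains only the modes $(\pm1,ln)$, $l\in\mathbb Z$, and those with $|l|\le1$ carry at least $1-1/(4n^4)$ of $Z(v_*)$. If $v$ is orthogonal to all translates of $v_*$ in the inner product defined by $Z$, then $Q(v)\le(\Lambda-\frac1{10})Z(v)$.*

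*Proof.* Let $k'=k+(0,n)$ and $\phi(k)=k_1/|k|^2$. Parseval's identity, together with $n(k_2+k_2')=|k'|^2-|k|^2$, gives
$$Q=-2\sum_{k_1\ne0}w(k)\operatorname{Re}\{b(k)\overline{b(k')}\},\qquad w(k)=\tfrac14\big(\phi(k)-\phi(k')\big).$$
Thus $Q$ splits over the chains $k+(0,n)\mathbb Z$, as in the stability analysis of Meshalkin and Sinai [15]. Since $u$ is real, it suffices to consider $k_1>0$.

On each chain, $Q$ is given by a symmetric tridiagonal matrix with zero diagonal. Changing the sign of every second coordinate shows that its spectrum is symmetric about zero. Its squared norm is therefore at most half its squared Hilbert–Schmidt norm, that is, at most $\sum w^2$.

Along a chain, $\phi$ rises monotonically from zero to a maximum $\phi_{\max}$ and then falls back to zero. The values $|w|$ on each side of the maximum sum to $\phi_{\max}/4$, so the norm is at most $\sqrt2\,\phi_{\max}/4$. Every chain that avoids $(1,0)$ has $\phi_{\max}\le\frac12$, and hence norm at most $\sqrt2/8$.

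On the chain $(1,ln)$, the two edges at $l=0$ have modulus $w_0=n^2/(4+4n^2)$. The remaining moduli on each side sum to $s=1/(4+4n^2)$. Restriction to $|l|\le1$ shows that the top eigenvalue is at least $\sqrt2w_0$, and its square is at most $2w_0^2+2s^2$. This gives (1), because $\sqrt2w_0\ge\sqrt2/5>\sqrt2/8+\frac1{10}$.

Deleting the site $l=0$ leaves a matrix of norm at most $s<\sqrt2/8$. By the min–max principle, $\Lambda$ is simple and all other eigenvalues are below $\Lambda-\frac1{10}$. The complex phase of the eigenvector corresponds to translation in $x_1$.

Finally, let $\beta$ be the unit eigenvector. It is orthogonal to its alternating-sign copy, whose eigenvalue is $-\Lambda$. Hence $|\beta_1|^2+|\beta_{-1}|^2\le\frac12$. Let $M'$ be the block on $l\ge2$, and $w_1$ the modulus of the edge joining it to $l=1$. Then $w_1+\|M'\|\le s$, and the eigenvalue equation gives
$$\|(\beta_l)_{l\ge2}\|\le\frac{w_1|\beta_1|}{\Lambda-\|M'\|}\le\frac{s|\beta_1|}{\Lambda}\le\frac{|\beta_1|}{\sqrt2\,n^2}.$$
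The same estimate for $l\le-2$ completes the proof. ∎

### 3.2 The global maximizers

Define
$$Re_c=\frac{n}{2\sqrt2\,\Lambda R},\qquad J_*=\frac12+\Lambda R^2+\frac{\nu^2n^2}{8\Lambda}.$$

**Theorem 1.** *(a) If $Re\le Re_c$, the only admissible maximizer of $J$ is $-\sqrt2RF/n$. If $Re>Re_c$, the maximum is $J_*$, and the set $\mathcal M$ of maximizers consists of the $x_1$-translates of*
$$u_*=-\frac{\nu}{2\Lambda}F+R\sqrt{1-(Re_c/Re)^2}\;v_*.$$

*(b) If $Re\ge2Re_c$, every admissible $u$ satisfies*
$$\operatorname{dist}(u,\mathcal M)^2\le54\,(J_*-J(u)),$$
*where distance is measured in the norm $\|\nabla\cdot\|$.*

*(c) There is $C=C(n,R)$ such that, for $Re\ge2Re_c$ and $0<\tau\le1$, the supremum of $\mathcal G_\tau$ over admissible states is within $C\tau^2$ of $\tau J_*$. Every admissible $u$ with $\mathcal G_\tau(u)\ge\mathcal G_\tau(u_*)$, and in particular every global maximizer, satisfies $\operatorname{dist}(u,\mathcal M)^2\le C\tau$.*

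*Proof.* (a) Write $u=2IF+v$ with $\langle v,F\rangle=0$. Set $y=\sqrt2\,nI$ and $y_*=-R\,Re_c/Re$. Then $Z(u)=y^2+Z(v)$ and $Q(u)=Q(v)$. Completing the square, as for trust-region problems [16], gives
$$J_*-J(u)=\Lambda(y-y_*)^2+\Lambda\big(R^2-Z(u)\big)+\big(\Lambda Z(v)-Q(v)\big).\tag{2}$$
All three terms are nonnegative, and $|y|\le R$. If $Re>Re_c$, they vanish together exactly on $\mathcal M$. If $Re\le Re_c$, then $y_*\le-R$ and the first term is smallest at $y=-R$. This forces $v=0$, and the other two terms then vanish.

(b) Split $v=v_1+v_2$, where $v_1$ is the $Z$-orthogonal projection onto the span of the translates of $v_*$. Put
$$e=R^2-Z(u)+Z(v_2)\le R^2,\qquad B=e+(y-y_*)^2.$$
By (2) and Lemma 1, $B\le10(J_*-J(u))$.

Let $R_*^2=R^2-y_*^2$, which is at least $\frac34R^2$. Since $Z(v_1)-R_*^2=y_*^2-y^2-e$ and $|y+y_*|\le\frac32R$,
$$\big|\sqrt{Z(v_1)}-R_*\big|\le\tfrac2{\sqrt3}\big(\sqrt e+\tfrac32|y-y_*|\big)\le\sqrt{13B/3}.$$
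Therefore
$$\operatorname{dist}(u,\mathcal M)^2=(y-y_*)^2+Z(v_2)+\big(\sqrt{Z(v_1)}-R_*\big)^2\le\tfrac{16}3B,$$
which proves (b).

(c) The enstrophy balance gives $\frac12\dot Z\le\|\nabla F\|\sqrt Z$, so $\sqrt Z\le R+n$ up to time one. Ladyzhenskaya's inequality and $\nu\le1/(2Re_c)$ then bound $\partial_tu$ in $H^{-1}$ by a constant depending only on $n$ and $R$. Now
$$\dot J=-\nu n^2J+\big\langle(\nabla F+\nabla F^\top)u,\partial_tu\big\rangle,$$
and the first entry of the inner product is bounded in $H^1$. Hence $|\mathcal G_\tau(u)-\tau J(u)|\le C\tau^2$ for every admissible $u$. Both claims follow from (a) and (b). ∎

Ref. [2] takes $n=4$ and $R^2=2$, and reports a bifurcation at $Re\simeq3.1$. For these values, $Re_c=1/\Lambda$, and (1) gives $2.999<Re_c<3.006$. The modes $(\pm1,0)$ and $(\pm1,\pm4)$ carry more than 99.9% of $Z(v_*)$.

The proof of Lemma 1 also shows that $|Q|\le\sqrt2Z/8$ whenever $a(1,0)=0$. The mode used as an indicator in Refs. [1,2] is therefore needed for the strongest transfers of energy, both into and out of the forced mode.

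## 4 Prediction of extreme events

### 4.1 Conditional statistics and the optimal indicator

Let $P=\mathbb P(S^tu\in E\mid Y)$ be the probability of an upcoming extreme event given the record. For a random variable $X\in[0,1]$, define
$$T_q(X)=\min_{0\le c\le1}\big\{cq+\mathbb E(X-c)_+\big\},\qquad\Psi_q(X)=1-\frac{T_q(X)-pq}{q(1-q)}.$$
The following reduction is the classical Neyman–Pearson argument [17]; see also Ref. [9].

**Proposition 1.** *The indicator $P$, with ties at the threshold broken suitably, is optimal, and $\mathcal L_q=\Psi_q(P)$.*

*Proof.* If $\mathbb P(A)=q$, direct substitution gives
$$\mathcal L(A)=1-\frac{\mathbb E[1_AP]-pq}{q(1-q)}.$$
We have $1_AP\le c1_A+(P-c)_+$, with equality when $\{P>c\}\subset A\subset\{P\ge c\}$. Since the law of $Y$ has no atoms, some $c$ admits such an alarm of probability $q$. ∎

The functional $\Psi_q$ is Lipschitz in $L^1$. By Jensen's inequality, replacing $X$ by a conditional expectation cannot decrease it. Also, $\Psi_p(1_E)=0$ and $\Psi_q(p)=1$. The real problem is therefore to find $P$.

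### 4.2 The limits of prediction

Under (A1), there are finitely many distinct positive Lyapunov exponents $\lambda_1>\dots>\lambda_{j_*}$, each of finite multiplicity [18,19]. By convention, $\lambda_0=\infty$ and $\lambda_{j_*+1}=0$. For $1\le j\le j_*$, the $j$th fast unstable manifold, or leaf, through $u$ is
$$W_j(u)=\Big\{v\in\mathcal A:\limsup_{k\to\infty}\tfrac1k\log\|S^{-k}u-S^{-k}v\|\le-\lambda_j\Big\}.$$
We set $W_0(u)=\{u\}$.

**Definition 3 (Predictable Part).** Let $\mathcal B_j$ be the σ-algebra of measurable sets whose characteristic functions are constant along the leaves $W_j$, after removal of a null set. The $j$th predictable part of the extreme event is the conditional expectation $h_j=\mathbb E_\mu[1_E\mid\mathcal B_j]$.

Thus $h_0=1_E$, and each $h_j$ is an average of its predecessor. If the leaves $W_j$ are ergodic, meaning that $\mathcal B_j$ is trivial, then $h_j=p$.

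**Definition 4 (Smoothness Along Leaves).** The measure $\mu$ is smooth along $W_j$ if there is a measurable partition with the following property. For almost every $u$, the cell of $u$ lies in a $C^1$ disk $\mathcal D_u\subset W_j(u)$ that depends measurably on the cell. This disk is tangent at $u$ to the sum of the Oseledets spaces of $\lambda_1,\dots,\lambda_j$. The conditional measure $\mu_u$ of the cell is absolutely continuous with respect to volume on $\mathcal D_u$.

The condition is empty for $j=0$. For $j=j_*$, it is the defining property of a Sinai–Ruelle–Bowen (SRB) measure [19]. In finite dimensions, an SRB measure satisfies it for every $j$. Indeed, the Ledrappier–Young formula [20] shows that the entropy along each $W_j$ then equals the sum of the corresponding exponents with multiplicity. This equality is equivalent to absolute continuity along $W_j$ [20,21].

**Theorem 2.** *Assume (A1) and (A2). Let $\epsilon\to0$ and $t\to\infty$ with $t^{-1}\log(1/\epsilon)\to\gamma_0$, and fix $q\in(0,1)$ and $0\le j\le j_*$.*

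*(a) If $\gamma_0<\lambda_j$, then $P-\mathbb E[h_j(S^tu)\mid Y]\to0$ in $L^1$, and $\liminf\mathcal L_q\ge\Psi_q(h_j)$.*

*(b) If $\lambda_{j+1}<\gamma_0<\lambda_j$ and $\mu$ is smooth along $W_j$, then*
$$P-h_j(S^tu)\to0\ \text{ in }L^1,\qquad\mathcal L_q(\epsilon,t)\to\Psi_q(h_j).$$

For lead times $t\approx s\log(1/\epsilon)$, the optimal failure rate therefore tends to the constant $\Psi_q(h_j)$ on each interval $1/\lambda_j<s<1/\lambda_{j+1}$. The limit is the same for all sensors that satisfy (A2).

The next theorem looks inside the first jump. It needs no smoothness of $\mu$.

**Theorem 3.** *Assume (A1) and (A2), and let $\lambda_1$ be simple. Let $\epsilon\to0$ and $t\to\infty$ in such a way that $|\log(\epsilon\|DS^t(u)\|)|\to\infty$ in probability. With $G=\{\epsilon\|DS^t(u)\|<1\}$,*
$$P-\mathbb E[h_1(S^tu)\mid Y]-1_G\,(1_E-h_1)(S^tu)\to0\quad\text{in }L^1.\tag{3}$$
*In particular, if $h_1=p$ almost everywhere, then*
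$$\mathcal L_p(\epsilon,t)=\mu\big(\epsilon\|DS^t\|\ge1\big)+o(1).\tag{4}$$

In the case $h_1=p$, each individual forecast is thus asymptotically either certain or uninformative. The finite-time Lyapunov exponent of its trajectory decides which.

Suppose in addition that $(\log\|DS^t\|-\lambda_1t)/\sqrt t$ converges in law to a centered Gaussian of variance $\varsigma^2>0$. Write $\Phi$ for the standard normal distribution function. The hypothesis of Theorem 3 then holds throughout the transition, and (4) gives
$$\mathcal L_p(\epsilon,t)\to\Phi(x)\quad\text{whenever}\quad\frac{\lambda_1t-\log(1/\epsilon)}{\varsigma\sqrt t}\to x.\tag{5}$$

The next three sections prove these theorems.

### 4.3 Loss of information

We use Hopf's argument in the weak form due to Coudène [22].

**Lemma 2.** *Let $\psi_i:\mathcal A\to[-1,1]$ be measurable. Suppose that $\psi_i(v)-\psi_i(w)\to0$ whenever $v$ and $w$ belong to a fixed set of full measure and to the same leaf $W_j$. Then $\int\psi_i(1_E-h_j)\,d\mu\to0$.*

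*Proof.* Let $\psi$ be a weak $L^2$ limit of a subsequence. By the Banach–Saks theorem, the Cesàro means of a further subsequence converge to $\psi$ in $L^2$. A subsequence of these means converges almost everywhere. Hence $\psi$ is constant along leaves off a null set. It is therefore $\mathcal B_j$-measurable, and so orthogonal to $1_E-h_j$. ∎

For a function $g$ of the record with $|g|\le1$, define
$$\psi(v)=\mathbb E\,g\Big(\big(H(S^{-t-k}v)+\epsilon\xi_k\big)_{k\ge0}\Big).$$
This is the expectation of $g(Y)$ given $S^tu=v$. The Gaussian records belonging to two states have relative entropy equal to the squared distance between their means divided by $2\epsilon^2$. Pinsker's inequality therefore gives
$$|\psi(v)-\psi(w)|\le\frac{\operatorname{Lip}(H)}{\epsilon}\Big(\sum_{k\ge t}\|S^{-k}v-S^{-k}w\|^2\Big)^{1/2}.\tag{6}$$

*Proof of Theorem 2(a).* The case $j=0$ is immediate. For $j\ge1$, choose $\gamma\in(\gamma_0,\lambda_j)$. If $w\in W_j(v)$, the right side of (6) is at most $C(v,w)\,\epsilon^{-1}e^{-\gamma t}$, which tends to zero.

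Take $g$ to be the sign of $P-\mathbb E[h_j(S^tu)\mid Y]$. The $L^1$ norm of this difference then equals $\int\psi(1_E-h_j)\,d\mu$, which tends to zero by Lemma 2. The bound on $\mathcal L_q$ follows from Proposition 1 and Jensen's inequality. ∎

### 4.4 Persistence of information

For the opposite direction, we must show that $h_j(S^tu)$ can be recovered from the record. The difficulty is that $h_j$ is only measurable, and the state at time $t$ is no longer known even approximately.

Given $Y$, draw a second state $u'$ from the conditional law of $u$, independently of $u$. Then $(u',Y)$ has the same law as $(u,Y)$. In particular, $Y_k-H(S^{-k}u')$ has the law of $\epsilon\xi_k$, so (A2) gives
$$\mathbb E\|u-u'\|\le C\epsilon.\tag{7}$$
Moreover, Jensen's inequality shows that every bounded measurable $X$ satisfies
$$\mathbb E\big|X(u)-\mathbb E[X(u)\mid Y]\big|\le\mathbb E|X(u)-X(u')|.\tag{8}$$

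**Adapted norms.** Fix $\gamma$ and $\sigma>0$ with $[\gamma-3\sigma,\gamma+3\sigma]\subset(\lambda_{j+1},\lambda_j)$. We use the multiplicative ergodic theorem and the standard Lyapunov norms [18,19], applied to the cocycle $e^{-\gamma}DS$.

On an invariant set of full measure, these provide a measurable invariant splitting $\mathcal U=V^+(u)\oplus V^-(u)$. Here $V^+$ is the sum of the Oseledets spaces of $\lambda_1,\dots,\lambda_j$, and we denote its dimension by $m$. They also provide norms $|z|_u=\max(|z^+|_u,|z^-|_u)$ and a finite measurable function $\ell\ge1$ such that
$$\|z\|\le|z|_u\le\ell(u)\|z\|,\qquad\ell(S^{\pm1}u)\le e^\sigma\ell(u),$$
$$|DS\,z^+|_{Su}\ge e^{\gamma+2\sigma}|z^+|_u,\qquad|DS\,z^-|_{Su}\le e^{\gamma-2\sigma}|z^-|_u.$$
We omit the subscripts when the base point is clear.

Call $v$ *regular* if $\ell(v)\le L$ and $\ell(S^tv)\le L$, for a given constant $L$. Put $v_k=S^kv$ and $\rho_k=\rho e^{-\gamma(t-k)}$. The remainder
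$$\mathcal R_k(z)=S(v_k+z)-v_{k+1}-DS(v_k)z$$
is controlled by (A1). For regular $v$, small $\rho$ and $\|z\|\le\rho_k$,
$$|D\mathcal R_k(z)|\le C\ell(v_{k+1})\|z\|\le\kappa_k:=CL\rho\,e^{-(\gamma-\sigma)(t-k)}.\tag{9}$$
The sum of the $\kappa_k$ is $O(L\rho)$, uniformly in $t$. We can thus choose $\rho_L>0$, independent of $t$, such that for all $\rho\le L\rho_L$,
$$e^{\gamma-2\sigma}+\kappa_k<e^\gamma<e^{\gamma+2\sigma}-\kappa_k,\qquad\tfrac12\le\prod_{k<t}(1\pm\kappa_k)^m\le2.\tag{10}$$

Define a metric on $\mathcal A$ by
$$d_t(v,w)=\max_{0\le k\le t}e^{\gamma(t-k)}\|S^kv-S^kw\|.$$
Its closed balls are denoted by $B_t(v,\rho)$, and those of $\|\cdot\|$ by $B(v,r)$. Let $\mathcal J(v)$ be the absolute determinant of $DS^t(v)$ on $V^+(v)$. The next statement is a version of the Bowen–Ruelle volume lemma [23].

**Lemma 3.** *Let $m\ge1$, let $v$ be regular, and let $\rho\le\rho_L$. Suppose that a disk $\mathcal D\subset\mathcal A$ meets the box $\{v+z:|z|\le L\rho_0\}$ in the graph of a $C^1$ map $z^+\mapsto z^-$. Suppose that this map is defined for all $|z^+|\le L\rho_0$, has slope at most one, and satisfies $|z^-|\le\rho_0$. Then*
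$$C_L^{-1}\frac{\rho^m}{\mathcal J(v)}\le\operatorname{vol}\big(\mathcal D\cap B_t(v,\rho)\big)\le C_L\frac{\rho^m}{\mathcal J(v)},$$
*where $C_L\ge1$ does not depend on $t$, $\rho$, $v$ or $\mathcal D$.*

*Proof.* For $w\in\mathcal A$, write $z_k=S^kw-v_k$. Let $\mathcal T(\rho)$ be the set of $w$ with $|z_k|\le\rho_k$ for $0\le k\le t$. We claim that
$$\mathcal T(\rho)\subset B_t(v,\rho)\subset\mathcal T(L\rho).$$
The first inclusion is clear. For the second, take $w\ne v$ in $B_t(v,\rho)$ and $0<k<t$. If $|z_k|=|z_k^+|$, then (9) and (10) give $|z_{k+1}|>e^\gamma|z_k|$. If $|z_k|=|z_k^-|$, they give $|z_k|<e^\gamma|z_{k-1}|$. Hence $e^{-\gamma k}|z_k|$ is largest at $k=0$ or $k=t$, where $|z_k|\le L\|z_k\|$. This proves the claim.

Next, consider a graph of slope at most one over $|z^+|\le\rho_k$, with $|z^-|\le\rho_k$. For each $y\in V^+(v_{k+1})$ with $|y|\le\rho_{k+1}$, the equation
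$$z^+=\big(DS(v_k)|_{V^+}\big)^{-1}\big(y-\mathcal R_k^+(z)\big)$$
has a unique solution on the graph, by (10) and the contraction principle. Again by (10), the images of these solutions form a graph of the same kind at step $k+1$. The Jacobian of $z^+\mapsto y$ differs from that of $DS(v_k)|_{V^+}$ by a factor between $(1-\kappa_k)^m$ and $(1+\kappa_k)^m$.

By induction, $z_0^+\mapsto z_t^+$ maps the projection of $\mathcal D\cap\mathcal T(\rho)$ bijectively onto the ball $|z^+|\le\rho$. Its Jacobian is within a factor of two of $\mathcal J(v)$. The same holds with $L\rho$ in place of $\rho$. At times $0$ and $t$, the adapted and original norms agree within a factor $L$, and the estimate follows. ∎

**Lemma 4.** *Let $\mu$ be smooth along $W_j$, and let $B\in\mathcal B_j$. Let $(u,u')$ be random pairs, depending on $t$, whose two marginals equal $\mu$. If $e^{\gamma t}\|u-u'\|\to0$ in probability, then $\mathbb P(S^tu\in B,\ S^tu'\notin B)\to0$.*

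*Proof.* Fix $\eta>0$ and put $r=e^{-\gamma t}$. Outside an event of vanishing probability, $\|u-u'\|=o(r)$ uniformly.

First let $j=0$. Choose compact sets $K_1\subset B$ and $K_0\subset B^c$ whose union has measure at least $1-\eta$. Choose $L$ with $\mu(\ell>L)\le\eta$, and $\rho\le\rho_L$ smaller than the distance between $K_0$ and $K_1$. For regular $u$ and large $t$, induction with (9) and (10) gives $|S^ku'-S^ku|\le\rho_k$. So $S^tu\in K_1$ excludes $S^tu'\in K_0$. The probability in question is thus at most $4\eta+o(1)$.

Now let $j\ge1$. We proceed in three steps.

*Step 1: choice of constants.* After subdividing the partition, each disk is a graph of slope at most one over a Euclidean ball. By the theorems of Lusin and Egorov, and Lebesgue differentiation, there is a compact set $\Gamma$ with $\mu(\Gamma)\ge1-\eta$ on which $\ell\le L$ and $V^+$ is continuous. We can also require the following, uniformly for $u\in\Gamma$ as $r\to0$:

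- The set $\mathcal D_u\cap B(u,4r)$ does not reach the boundary of $\mathcal D_u$, and is a graph of slope $o(1)$ over a domain in $V^+(u)$.
- On $\mathcal D_u\cap B(u,r)$, normalized $\mu_u$ and normalized volume differ by $o(1)$ in total variation.

Set $\delta=4^{-m-2}C_L^{-2}$. Choose compact sets $K_1\subset B$ and $K_0\subset B^c$ such that $K=K_0\cup K_1$ has $\mu(K^c)\le\delta\eta$. Finally, choose $\rho<\operatorname{dist}(K_0,K_1)$ with $2\rho\le\min(\rho_L,1/L)$.

*Step 2: most states are typical.* For every measurable set $X$, every $c>0$ and every radius $r$,
$$\mu\big\{u:\mu_u(X\cap B(u,r))>c\,\mu_u(B(u,r))\big\}\le C_m\,\mu(X)/c,\tag{11}$$
where $C_m$ depends only on $m$. To see this, split $\mathcal D_u\cap B(w,r)$ into $C_m$ pieces of diameter at most $r$. This shows that
$$\int_{B(w,r)}\frac{d\mu_u(v)}{\mu_u(B(v,r))}\le C_m.$$
Integrating over $w\in X$ and over the cells, and applying Fubini's theorem and Markov's inequality, gives (11).

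Call $u\in\Gamma$ *typical* if three conditions hold:

- The function $1_B\circ S^t$ equals $1_B(S^tu)$ at $\mu_u$-almost every point.
- The set $\Gamma^c\cup S^{-t}(\Gamma^c\cup K^c)$ has relative $\mu_u$-measure at most $\frac13$ in $B(u,r)$.
- The set $S^{-t}(K^c)$ has relative $\mu_u$-measure at most $\delta$ in $B(u,2r)$.

The first condition holds almost everywhere, because $B\in\mathcal B_j$ and $S$ maps leaves to leaves. By (11), the states that are not typical have measure at most $(1+10C_m)\eta$.

*Step 3: nearby typical states agree.* Suppose that $u$ and $u'$ are typical, that $\|u-u'\|=o(r)$, and that $S^tu\in B$ while $S^tu'\notin B$. Define
$$U=\{v\in\mathcal D_u\cap B(u,r)\cap\Gamma:\ S^tv\in\Gamma\cap K_1\},$$
$$U'=\{w\in\mathcal D_{u'}\cap B(u',2r):\ S^tw\notin K_0\}.$$
Let $\omega_m$ be the volume of the unit ball in $\mathbb R^m$. For large $t$, typicality and Step 1 give
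$$\operatorname{vol}U\ge\tfrac12\omega_mr^m,\qquad\operatorname{vol}U'\le2\delta\,\omega_m(2r)^m.\tag{12}$$

Every $v\in U$ is regular. Both disks pass within $o(r)$ of $v$, and inside $B(v,r)$ their tangent spaces are $o(1)$-close to $V^+(v)$. For large $t$, Lemma 3 therefore applies at $v$ to both disks, with radius $\rho$ or $2\rho$.

Choose a maximal family $\{v_i\}\subset U$ whose mutual $d_t$-distances exceed $2\rho$. The balls $B_t(v_i,2\rho)$ cover $U$, and the balls $B_t(v_i,\rho)$ are disjoint. Moreover, $\mathcal D_{u'}\cap B_t(v_i,\rho)\subset U'$. Indeed, its points lie in $B(u',2r)$ and land within $\rho$ of $K_1$ at time $t$. Hence
$$\operatorname{vol}U\le\sum_i\frac{C_L(2\rho)^m}{\mathcal J(v_i)}\le2^mC_L^2\sum_i\operatorname{vol}\big(\mathcal D_{u'}\cap B_t(v_i,\rho)\big)\le2^mC_L^2\operatorname{vol}U'.$$
With (12), this gives $\frac12\le2\cdot4^mC_L^2\delta=\frac18$, a contradiction.

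The probability in the lemma is therefore at most $2(1+10C_m)\eta+o(1)$, and $\eta$ was arbitrary. ∎

*Proof of Theorem 2(b).* Choose $\gamma\in(\lambda_{j+1},\gamma_0)$. By (7), the pair $(u,u')$ satisfies the hypothesis of Lemma 4. Applying that lemma to sets in $\mathcal B_j$ and their complements, and approximating $h_j$ by simple functions, gives
$$\mathbb E|h_j(S^tu)-h_j(S^tu')|\to0.$$
By (8), $\mathbb E[h_j(S^tu)\mid Y]-h_j(S^tu)\to0$ in $L^1$. Part (a) and Proposition 1 complete the proof. ∎

### 4.5 The first transition

*Proof of Theorem 3.* Take $j=1$ in the adapted norms, so that $V^+$ is a line. Write $\zeta=1_E-h_1$, and let $s_t(u)$ be the stretching factor of $DS^t(u)$ on $V^+(u)$.

Let $\alpha_k\ge e^\gamma$ be the stretching factor of $DS(S^ku)$ on $V^+$ in the adapted norms. It is also the operator norm of $DS(S^ku)$ in these norms. For regular $u$,
$$\alpha_0\cdots\alpha_{t-1}\le Ls_t(u),\qquad s_t(u)\le\|DS^t(u)\|\le L^2s_t(u).\tag{13}$$
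The probability of being regular tends to one as $L\to\infty$, uniformly in $t$.

*Step 1: on $G$, the outcome is known.* Suppose that $u$ is regular and that
$$\rho:=2L^2s_t(u)\|u-u'\|\le\rho_L.$$
Put $z_k=S^ku'-S^ku$. As long as $|z_k|\le\rho_k$, estimate (9) gives $|z_{k+1}|\le\alpha_k(1+\kappa_k)|z_k|$. Induction with (10) and (13) shows that
$$|z_k|\le2\alpha_0\cdots\alpha_{k-1}|z_0|\le\rho_k\qquad(0\le k\le t).$$
Consequently, $\|S^tu-S^tu'\|\le\rho$ and $\|DS^t(u')\|\le2L^2s_t(u)$.

By hypothesis, $1_G\,\epsilon s_t(u)\to0$ in probability, and $\|u-u'\|/\epsilon$ is tight by (7). It follows that $1_G\|S^tu-S^tu'\|\to0$ in probability. It also follows that $\mathbb P(G\setminus G')\to0$, where $G'$ is the event $G$ defined with $u'$. By symmetry, $\mathbb P(G'\setminus G)\to0$.

Lusin's theorem now gives $1_G\zeta(S^tu)-1_{G'}\zeta(S^tu')\to0$ in $L^1$. By (8),
$$\mathbb E[1_G\zeta(S^tu)\mid Y]-1_G\zeta(S^tu)\to0\quad\text{in }L^1.\tag{14}$$

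*Step 2: bounded distortion.* Let $a_k(v)=1/s_k(S^{-k}v)$. We claim that, for distinct points $v,w$ of a full-measure set that lie on the same leaf $W_1$,
$$\|S^{-k}v-S^{-k}w\|\asymp a_k(v)\asymp a_k(w).\tag{15}$$
The implied constants depend on $v$ and $w$, but not on $k$.

Let $y_k$ be either $S^{-k}w-S^{-k}v$, or the $k$th backward iterate of a unit vector in $V^+(w)$. Use the adapted norms along the backward orbit of $v$. In both cases, for large $k$,
$$y_{k-1}=\big(DS(S^{-k}v)+O(\kappa_k')\big)y_k,\qquad|y_k|=O(\kappa_k'),\qquad\kappa_k'=e^{-(\gamma+2\sigma)k}.$$

For large $k$, the cone $|y^+|\ge|y^-|$ is mapped into itself from index $k$ to index $k-1$. If $y_k$ lay outside this cone for one large $k$, so would $y_i$ for every $i\ge k$. We would then have $|y_k|\le e^{\gamma(i-k)}|y_i|\to0$ as $i\to\infty$, which is impossible.

The slope $\varphi_k=|y_k^-|/|y_k^+|$ is therefore eventually at most one, and it satisfies $\varphi_{k-1}\le e^{-2\sigma}\varphi_k+O(\kappa_k')$. Iteration gives $\varphi_k=O(\kappa_k')$. Since $\ell(S^{-k}v)\kappa_k'\to0$, we obtain $\|y_k\|/\|y_k^+\|\to1$. Since $V^+$ is a line,
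$$y_{k-1}^+=\big(1+O(\kappa_k')\big)\,DS(S^{-k}v)\,y_k^+.$$
The errors are summable, so $\|y_k\|\asymp a_k(v)$. This proves (15).

*Step 3: off $G$, the outcome is lost.* Put $c_t(v)^2=\sum_{k\ge t}a_k(v)^2$. Then $c_t(S^tu)=c_0(u)/s_t(u)$, and $c_0$ is finite almost everywhere. By (13), the difference between $\log(\epsilon/c_t(S^tu))$ and $\log(\epsilon\|DS^t(u)\|)$ is tight.

Choose $M\to\infty$ so slowly that $\mathbb P\big(|\log(\epsilon\|DS^t(u)\|)|\le3M\big)\to0$, and define
$$\chi(v)=\min\Big\{1,\ \Big(\tfrac1M\log\tfrac{\epsilon}{c_t(v)}-1\Big)_+\Big\}.$$
Then $\chi(S^tu)-1_{G^c}\to0$ in $L^1$.

Let $g$ be the sign of $\mathbb E[(\chi\zeta)(S^tu)\mid Y]$, and let $\psi$ be the associated function in (6). For $v,w$ as in Step 2, estimates (6) and (15) give
$$|\chi(v)-\chi(w)|\le C/M,\qquad\chi(v)\,|\psi(v)-\psi(w)|\le Ce^{-M}.$$
Lemma 2 therefore applies to $\chi\psi$, and shows that
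$$\mathbb E[1_{G^c}\zeta(S^tu)\mid Y]\to0\quad\text{in }L^1.$$
Adding this to (14) proves (3).

If $h_1=p$, then (3) says that $P$ is asymptotically equal to $1_G1_E(S^tu)+p1_{G^c}$. Taking expectations gives $\mathbb P(G,\ S^tu\in E)=p\,\mathbb P(G)+o(1)$. Hence
$$T_p(P)=p\,\mathbb P(G)+p^2\,\mathbb P(G^c)+o(1),$$
and Proposition 1 gives (4). ∎

### 4.6 Applications

**Kolmogorov flow.** The time-one map on the space of square-integrable, zero-mean, divergence-free fields has a compact global attractor $\mathcal A$. The smoothness, injectivity and compactness properties in (A1) are standard [18,24]. So is the smoothing estimate $\|\nabla(Su-Sv)\|\le C_0\|u-v\|$ on $\mathcal A$.

Let $H$ record the Fourier modes with $|k|\le2C_0$. Then
$$\|u-v\|\le|H(u)-H(v)|+\tfrac12\|S^{-1}u-S^{-1}v\|.$$
Iteration gives (A2), which is a quantitative form of the determining-modes property [25].

For every ergodic measure with a positive exponent, Theorem 2 therefore applies with $j=0$. Finitely many noisy modes give a vanishing failure rate $\mathcal L_p$ at every lead time $t\approx s\log(1/\epsilon)$ with $0<s<1/\lambda_1$. The lower bounds of Theorem 2(a) hold as well, and so does Theorem 3 when $\lambda_1$ is simple. They cover the indicator built from the measured value of $|a(1,0)|$, and every machine-learned function of the record.

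**Toral maps.** Only the map $S$ and the measurable set $E$ enter the proofs. The theorems thus apply to diffeomorphisms of a torus, embedded in Euclidean space as an attractor and fully observed.

Take the product of two hyperbolic automorphisms of $\mathbb T^2$, with exponents $\lambda_1>\lambda_2$ and Lebesgue measure. Let $E=E_1\times E_2$, where $E_i$ has measure $p_i$. The unstable lines of each factor are ergodic, so $h_1=p_11_{E_2}$ and $h_2=p$. For $t\approx s\log(1/\epsilon)$,
$$\mathcal L_p\to\begin{cases}0,&0<s<1/\lambda_1,\\(1-p_1)/(1-p),&1/\lambda_1<s<1/\lambda_2,\\1,&s>1/\lambda_2.\end{cases}$$

Now take a hyperbolic toral automorphism with an irreducible characteristic polynomial, a simple top exponent, and a second positive exponent. Its fastest eigenline is dense in the torus, so $h_1=p$ for every event. All skill is lost at $s=1/\lambda_1$, although the initial error along the second direction has not yet grown to order one. A slower expanding direction thus does not by itself extend the horizon of any event. What matters is whether the faster leaves are ergodic.

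Finally, take a $C^2$ Anosov diffeomorphism of $\mathbb T^2$ with its SRB measure. In finite dimensions, $\mathcal B_{j_*}$ is the Pinsker σ-algebra [20], which is trivial here. The logarithm of the unstable Jacobian obeys the central limit theorem, with positive variance unless it is cohomologous to a constant [26]. Outside that exceptional case, the Gaussian profile (5) holds for every extreme event set.

## 5 Summary and conclusions

We considered the two optimization problems of Ref. [1]. For the Kolmogorov flow, the triad state is the global maximizer of the instantaneous growth of the energy input above an explicit Reynolds number. It is unique up to translation, and all optimizers over short time windows lie close to it.

For prediction, we identified the limit of the optimal indicator and of its failure rate. The Lyapunov exponents set the lead times at which skill can be lost. The averages of the event along the fast unstable manifolds set how much is lost. Better sensors and longer memory cannot change these limits once (A2) holds.

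The results have three limitations. First, Theorem 1 constrains the enstrophy instead of imposing membership in the attractor, and its finite-time part is informative only for short windows. Second, Theorems 2 and 3 concern small noise at a fixed event threshold and give no rate of convergence. Third, we have not shown that the Kolmogorov flow has an invariant measure that is chaotic and smooth along its leaves. For that flow, the matching upper bounds of Theorem 2(b) with $j\ge1$ are conditional on this property.
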